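\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kx}{K[x]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\lra}{\longrightarrow}

\title[A short proof of the MacLane-Vaqui\'e theorem]{A short proof of the MacLane-Vaqui\'e theorem on chains of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a valuation $\nu$ on a polynomial ring $\kx$, of any rank and any support. Call a monic polynomial \emph{dominant} if its value exceeds that of every reducible monic polynomial of the same degree. We show that the MacLane-Vaqui\'e chains of $\nu$ are obtained by picking a dominant polynomial in each degree where there is one, of maximal value when possible, and truncating $\nu$. This gives a short, self-contained proof of the theorem of MacLane and Vaqui\'e in the form stated by Nart, including the unicity of the chain. The main tool is Euclidean division.
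\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ with a valuation $v$. For $v$ discrete of rank one, S. MacLane described the extensions of $v$ to $\kx$ by successive \emph{augmentations} along \emph{key polynomials} \cite{ML}. M. Vaqui\'e removed the hypothesis on $v$ by adding \emph{limit augmentations} \cite{Vaq}. E. Nart gave the result a normal form, based on certain chains
\begin{equation}\label{chain}
\mu_0\ \stackrel{\phi_1,\ga_1}\lra\ \mu_1\ \stackrel{\phi_2,\ga_2}\lra\ \mu_2\ \lra\ \cdots
\end{equation}
which he named \emph{MacLane-Vaqui\'e (MLV) chains}. By \cite[Thm.~4.3, Cor.~4.4]{MLV}, each extension $\nu$ of $v$ to $\kx$ is of exactly one of three kinds:\medskip

(a) \ the end of a finite MLV chain;

(b) \ the stable limit of a continuous family attached to the end of a finite MLV chain;

(c) \ the stable limit of an infinite MLV chain.\medskip

The proof in \cite{MLV} approaches $\nu$ from below, and rewrites the chain whenever a new step violates the normal form. It relies on Vaqui\'e's theorems on both kinds of augmentation, and on the structure theory of key polynomials of \cite{KP}. The three cases are separated by describing the totally ordered set of all valuations below $\nu$.

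Other constructions of these chains are known. S. Mavi and A. Bishnoi \cite{MB} obtain them from complete sequences of \emph{abstract key polynomials}. These are defined through Hasse derivatives, and their existence and relation to augmentations are the subject of \cite{DMS,Nov,NS}. E. Nart, J. Novacoski and G. Peruginelli \cite[Sec.~7]{NNP} obtain the chains from ultrametric balls in an algebraic closure of $K$, again using abstract key polynomials.

In this paper we write down the whole chain at once. A monic polynomial is \emph{dominant} if its value is larger than the value of each reducible monic polynomial of its degree. Let $1=m_0<m_1<\cdots$ be the degrees of the dominant polynomials. Choose a dominant $\phi_n$ of degree $m_n$, of maximal value if there is such a value. Then the truncations $\mu_n=\nu_{\phi_n}$ form an MLV chain of $\nu$ (Theorem \ref{main}), and every MLV chain of $\nu$ arises in this way (Theorem \ref{unicity}). Case (c) occurs when there are infinitely many degrees $m_n$. Otherwise we are in case (a) or (b), according as the last degree has a maximal value or not.

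The preparation consists of three lemmas and one induction, all proved here. No derivatives, field extensions or residual polynomials are needed, no chain has to be rewritten, and the tree structure of the set of valuations is not used. Ordinary and limit steps are handled by the same lemma; they are told apart only when we check the definitions of \cite{MLV}.

The closest earlier work is that of G. Leloup \cite{Lel}. Assuming finite rank, he develops key polynomials from Euclidean division, essentially taking property (\ref{star}) below as their definition. He identifies them with the abstract key polynomials, and builds families of truncations approximating $\nu$. The idea of organizing the theory by \emph{key degrees}, sorted by the existence of a maximal value, is taken from him. Dominance turns out to be equivalent to (\ref{star}), so it is a simpler test for a known class of polynomials. Choosing polynomials of maximal value is also the principle behind Okutsu frames (see \cite{MN}), and the other classical ingredients are credited where they appear. Our contribution is the use of this test, and the short route it gives to both the existence and the unicity of MLV chains.

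Section \ref{secKP} recalls the definitions, section \ref{secDom} studies dominant polynomials, and section \ref{secMLV} proves the theorem.

\section{Key polynomials and augmentations}\label{secKP}

By a \emph{valuation} we mean a map $\mu\colon\kx\to\Lambda\cup\{\infty\}$ extending $v$, where $\Lambda$ is an ordered abelian group, such that
$$\mu(fg)=\mu(f)+\mu(g),\qquad \mu(f+g)\ge\min\{\mu(f),\mu(g)\}.$$
Its \emph{support} is the prime ideal $\mu^{-1}(\infty)$. Valuations with values in a common group are ordered pointwise. We agree that $\deg 0=-\infty$ and $0\cdot\infty=0$.

\subsection{Key polynomials}
The graded algebra
$$\cG_\mu=\bigoplus\nolimits_{\al\in\Lambda}\{f\mid\mu(f)\ge\al\}/\{f\mid\mu(f)>\al\}$$
is a domain. Let $\ini_\mu f$ be the class of $f$ in degree $\mu(f)$, or zero if $\mu(f)=\infty$. We write $f\sim_\mu g$ when $\ini_\mu f=\ini_\mu g$. For $\mu(f)<\infty$, this means $\mu(f-g)>\mu(f)$.

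A monic $\phi$ is a \emph{key polynomial} for $\mu$ if $\ini_\mu\phi$ generates a non-zero prime ideal which contains no $\ini_\mu a$ with $a\ne0$ and $\deg a<\deg\phi$. The least degree of a key polynomial, if there is one, is denoted $\deg(\mu)$.

For $\mu<\mu'$, let $\Phi_{\mu,\mu'}$ consist of the monic polynomials of least degree at which $\mu$ and $\mu'$ differ. Denote this degree by $\deg\Phi_{\mu,\mu'}$. The second item of the next lemma is due to Vaqui\'e \cite[Thm.~1.15]{Vaq}; we include the usual proof.

\begin{lemma}\label{gap}\mbox{}
\begin{enumerate}
\item If $\mu$ has a key polynomial, or if $\mu<\mu'$ for some valuation $\mu'$, then $\mu$ has trivial support.
\item Let $\mu<\mu'$ and $\phi\in\Phi_{\mu,\mu'}$. Then $\phi$ is a key polynomial for $\mu$, and for all $f\ne0$,
$$\mu(f)<\mu'(f)\ \Longleftrightarrow\ \ini_\mu\phi\ \text{ divides }\ \ini_\mu f.$$
\end{enumerate}
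\end{lemma}

\begin{proof}
(1) If the support is non-zero, every $f$ outside it has an inverse $g$ modulo it. Thus $\ini_\mu f$ is a unit, and there are no key polynomials. Also, if $\mu\le\mu'$, then $\mu(f)+\mu(g)=0=\mu'(f)+\mu'(g)$, which forces $\mu(f)=\mu'(f)$. Hence $\mu=\mu'$.

(2) The kernel of the natural map $\cG_\mu\to\cG_{\mu'}$ is a homogeneous prime ideal. Its non-zero homogeneous elements are the $\ini_\mu f$ with $\mu(f)<\mu'(f)$. It suffices to show that $\ini_\mu\phi$ divides each of them. Write $f=q\phi+a$ with $\deg a<\deg\phi$. Since $\mu(a)=\mu'(a)$, we have $q\ne0$, and
$$\mu(a)=\mu'(a)\ge\min\{\mu'(f),\mu'(q\phi)\}>\min\{\mu(f),\mu(q\phi)\}.$$
Therefore $f\sim_\mu q\phi$.
\end{proof}

\subsection{Ordinary and limit augmentations}
We follow the terminology of \cite{MLV}. Let $\phi$ be monic and non-constant. Each $f\in\kx$ has a unique \emph{$\phi$-expansion} $f=\sum_s a_s\phi^s$ with $\deg a_s<\deg\phi$. Given $\ga\in\Lambda\cup\{\infty\}$ and a function $w$ defined at least in degrees less than $\deg\phi$, put
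$$[w;\phi,\ga](f)=\min\nolimits_s\{w(a_s)+s\ga\}.$$
The valuations $[v;x-a,\ga]$, with $a\in K$, are said to have \emph{depth zero}. An \emph{ordinary augmentation} of $\mu$ is a valuation $[\mu;\phi,\ga]$, where $\phi$ is a key polynomial for $\mu$ and $\ga>\mu(\phi)$.

Let $\cA=(\rho_i)_{i\in A}$ be an increasing family of valuations, indexed by a non-empty totally ordered set with no last element. A polynomial $f$ is \emph{stable} if $\rho_i(f)$ is eventually constant, and then $\rho_\cA(f)$ denotes this constant. When all polynomials are stable, $\rho_\cA$ is the \emph{stable limit} of $\cA$.

The family $\cA$ is a \emph{continuous family of augmentations} of $\mu$, of \emph{stable degree} $m$, if its members are ordinary augmentations $\rho_i=[\mu;\chi_i,\be_i]$ with $\deg\chi_i=m$, and for all $i<j$,
$$\be_i<\be_j,\quad\ \chi_j\text{ is a key polynomial for }\rho_i,\quad\ \chi_j\not\sim_{\rho_i}\chi_i,\quad\ \rho_j=[\rho_i;\chi_j,\be_j].$$
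It is \emph{essential} if there are unstable polynomials and they all have degree larger than $m$. In that case, a \emph{limit augmentation} of $\mu$ is a valuation $[\rho_\cA;\phi,\ga]$, where $\phi$ is a monic unstable polynomial of least degree and $\ga>\rho_i(\phi)$ for all $i$.

\section{Dominant polynomials}\label{secDom}

From now on we fix a valuation $\nu$.

\subsection{Truncations}
The \emph{truncation} of $\nu$ at a monic non-constant $\phi$ is the function $\nu_\phi=[\nu;\phi,\nu(\phi)]$. It need not be a valuation. The ultrametric inequality gives at once:
\begin{itemize}
\item[(T1)] $\nu_\phi\le\nu$, with equality at $\phi$ and in degrees less than $\deg\phi$.
\item[(T2)] If $\chi$ is monic of the same degree as $\phi$, then
$$\nu_\phi(\chi)=\min\{\nu(\phi),\nu(\chi-\phi)\}=\min\{\nu(\phi),\nu(\chi)\}.$$
\item[(T3)] If a valuation $\mu$ agrees with $\nu$ at $\phi$ and in degrees less than $\deg\phi$, then $\nu_\phi\le\mu$.
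\end{itemize}

\begin{definition}
A monic polynomial $\phi$ of degree $m\ge1$ is \emph{dominant} (for $\nu$) if $\nu(\phi)>\nu(g)$ for every reducible monic $g\in\kx$ of degree $m$.
\end{definition}

All monic linear polynomials are dominant. If $\phi$ is dominant, so is every monic $\chi$ of the same degree with $\nu(\chi)\ge\nu(\phi)$. Whether $\phi$ is dominant depends only on the values of $\nu$ at $\phi$ and in smaller degrees.

\begin{lemma}\label{drop}
If $\phi$ is dominant and $\chi$ is monic with $1\le\deg\chi<\deg\phi$, then $\nu_\chi(\phi)<\nu(\phi)$.
\end{lemma}

\begin{proof}
Write $\phi=q\chi+a$ with $\deg a<\deg\chi$. As $q\chi$ is monic and reducible, $\nu(q\chi)<\nu(\phi)$. Hence $\nu_\chi(\phi)\le\nu(a)=\nu(q\chi)<\nu(\phi)$.
\end{proof}

The next lemma goes in the opposite direction, and covers ordinary and limit steps alike. The deduction of multiplicativity from (\ref{star}) is MacLane's computation \cite{ML}; see also \cite{Lel} and \cite[Thm.~1.1]{Nov}.

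\begin{lemma}\label{key}
Let $\phi$ be monic of degree $m\ge1$. If $m>1$, assume:
\begin{itemize}
\item[(H)] for each finite set $S$ of polynomials of degree less than $m$, there is a valuation $\rho$ with trivial support such that $\rho=\nu$ on $S$ and $\rho(\phi)<\nu(\phi)$.
\end{itemize}
Then $\phi$ is dominant and $\nu_\phi$ is a valuation. If $\nu(\phi)<\infty$, then $\phi$ is a key polynomial for $\nu_\phi$ and $\deg(\nu_\phi)=m$.
\end{lemma}

\begin{proof}
Let $a,b$ be non-zero of degree less than $m$, and write $ab=q\phi+c$ with $\deg q,\deg c<m$. We claim that
\begin{equation}\label{star}
\nu(c)=\nu(ab)<\nu(q\phi).
\end{equation}
This is clear if $m=1$. Otherwise, take $\rho$ as in (H) for $S=\{a,b,c,q\}$. Then $\nu(ab)=\rho(ab)<\infty$, which settles the case $q=0$. If $q\ne0$, the claim follows from
$$\nu(q\phi)>\rho(q\phi)\ge\min\{\rho(ab),\rho(c)\}=\min\{\nu(ab),\nu(c)\}.$$

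The case $q=1$ of (\ref{star}) says that $\phi$ is dominant. The equality in (\ref{star}) shows that $\eta(f)=\nu(f\bmod\phi)$ defines a valuation. If $\nu(\phi)=\infty$, then $\nu_\phi=\eta$ and we are done.

Suppose $\nu(\phi)<\infty$. The function $\mu=\nu_\phi$ is ultrametric, and finite on non-zero polynomials. Take non-zero $\phi$-expansions $f=\sum a_s\phi^s$ and $g=\sum b_t\phi^t$, and divide: $a_sb_t=q_{st}\phi+c_{st}$. The $k$-th term of the $\phi$-expansion of $fg$ is
$$\sum_{s+t=k}c_{st}\,\phi^k+\sum_{s+t=k-1}q_{st}\,\phi^k.$$
By (\ref{star}), the summands on the left have $\nu$-value $\nu(a_s\phi^s)+\nu(b_t\phi^t)\ge\mu(f)+\mu(g)$, and those on the right have $\nu$-value larger than $\mu(f)+\mu(g)$. Let $s_0,t_0$ be the least indices at which the minima defining $\mu(f),\mu(g)$ are attained. For $k=s_0+t_0$, exactly one summand has value $\mu(f)+\mu(g)$. Thus $\mu(fg)=\mu(f)+\mu(g)$.

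Clearly $\mu<\eta$ and $\phi\in\Phi_{\mu,\eta}$, so $\phi$ is a key polynomial for $\mu$ by Lemma \ref{gap}. Finally, let $\chi$ be monic with $1\le\deg\chi<m$, and write $\phi=q\chi+a$ with $\deg a<\deg\chi$. By dominance, $\mu(q\chi)=\nu(q)+\nu(\chi)<\mu(\phi)$. Hence $a\sim_\mu-q\chi$, and $\chi$ is not a key polynomial for $\mu$.
\end{proof}

\subsection{Dominant degrees}
Let $D=\{1=m_0<m_1<\cdots\}$ be the set of degrees of dominant polynomials. If $D$ has a last element $m_r$, put $m_{r+1}=\infty$. For $m_n\in D$, define
\begin{align*}
V_n&=\{\nu(f)\mid f\text{ monic of degree }m_n\},\\
\cT_n&=\{\nu_\phi\mid\phi\text{ dominant of degree }m_n\}.
\end{align*}
Item (3) below is the completeness property familiar from \cite{Lel,NS}.

\begin{proposition}\label{degrees}
For every $m_n\in D$, the following hold.
\begin{enumerate}
\item Each dominant polynomial of degree $m_n$ satisfies the hypothesis, hence the conclusions, of Lemma \ref{key}.
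\item If $\phi,\chi$ are dominant of degree $m_n$ and $\nu(\phi)\le\nu(\chi)$, then $\nu_\phi\le\nu_\chi$. In particular, $\cT_n$ is totally ordered.
\item If $\deg f<m_{n+1}$, then $\rho(f)=\nu(f)$ for all sufficiently large $\rho\in\cT_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is trivial for $n=0$. Assuming (1) for $n$, we prove (2) and (3) for $n$, and (1) for $n+1$ if $m_{n+1}<\infty$.

Item (2) follows from (T1)--(T3), because $\nu_\chi$ is a valuation and $\nu_\chi(\phi)=\nu(\phi)$.

Call $f$ \emph{exact} if $\rho(f)=\nu(f)$ for some $\rho\in\cT_n$, and therefore for all larger ones. Polynomials of degree less than $m_n$ are exact. So are those of degree $m_n$: if $f$ is monic and $\phi$ is dominant, both of degree $m_n$, then either $\nu(f)\le\nu(\phi)$ and (T2) applies, or $f$ is itself dominant. On the other hand, by Lemma \ref{drop},
\begin{equation}\label{inexact}
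\text{no dominant polynomial of degree larger than $m_n$ is exact.}
\end{equation}
If all polynomials are exact, then $m_{n+1}=\infty$ and we are done.

Otherwise, let $m>m_n$ be the least degree of an inexact polynomial. All $\rho\in\cT_n$ satisfy $\rho<\nu$, so they have trivial support. Thus every monic inexact polynomial of degree $m$ satisfies (H), with $\rho$ large in $\cT_n$. Lemma \ref{key} gives $m\in D$, and then (\ref{inexact}) gives $m=m_{n+1}$. This proves (3). By (\ref{inexact}) again, all dominant polynomials of degree $m_{n+1}$ are inexact, so they satisfy (H).
\end{proof}

In particular, $\phi$ is dominant if and only if (\ref{star}) holds for all non-zero $a,b$ of smaller degree, as announced in the introduction.

\section{MacLane-Vaqui\'e chains}\label{secMLV}

\subsection{Definition of the chains}
We recall \cite[Def.~4.1]{MLV}.

\begin{definition}\label{defMLV}
A \emph{complete MLV chain} is a finite or infinite sequence of valuations $\mu_0<\mu_1<\cdots$, as in {\rm(\ref{chain})}, in which $\mu_0=[v;\phi_0,\ga_0]$ has depth zero, with $\deg\phi_0=1$, and each step is of one of two types:
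\begin{itemize}
\item an ordinary augmentation $\mu_{n+1}=[\mu_n;\phi_{n+1},\ga_{n+1}]$, with
$$\deg\Phi_{\mu_n,\mu_{n+1}}>\deg(\mu_n);$$
\item a limit augmentation $\mu_{n+1}=[\rho_\cA;\phi_{n+1},\ga_{n+1}]$ of $\mu_n$, with
$$\deg\Phi_{\mu_n,\mu_{n+1}}=\deg(\mu_n)\quad\text{and}\quad\phi_n\notin\Phi_{\mu_n,\mu_{n+1}}.$$
\end{itemize}
\end{definition}

In \cite{MLV}, $\phi_0$ may be any linear key polynomial $x-b$ for $\mu_0=[v;x-a,\ga]$. This is no more general: since $x-b\not\sim_{\mu_0}a-b$, we have $v(a-b)\ge\ga$, so that $\mu_0=[v;x-b,\ga]$.

\subsection{The main theorem}
A \emph{dominant sequence} for $\nu$ is a choice, for each $m_n\in D$, of a dominant polynomial $\phi_n$ of degree $m_n$, such that $\nu(\phi_n)=\max V_n$ whenever this maximum exists. There is always such a sequence, since a monic polynomial of degree $m_n$ and maximal value is dominant.

\begin{theorem}\label{main}
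For every valuation $\nu$ on $\kx$, one of the following holds.
\begin{itemize}
\item[(a)] There is a complete MLV chain $\mu_0<\cdots<\mu_r$ with $\mu_r=\nu$.
\item[(b)] There is a complete MLV chain $\mu_0<\cdots<\mu_r$ such that $\nu$ is the stable limit of a continuous family of augmentations of $\mu_r$, with $\deg\Phi_{\mu_r,\nu}=\deg(\mu_r)$ and $\phi_r\notin\Phi_{\mu_r,\nu}$.
\item[(c)] There is an infinite complete MLV chain with stable limit $\nu$.
\end{itemize}
One may take $\mu_n=\nu_{\phi_n}$ and $\ga_n=\nu(\phi_n)$, for any dominant sequence $(\phi_n)$.
\end{theorem}

\begin{proof}
Define $\mu_n$ and $\ga_n$ in this way. By Proposition \ref{degrees}, $\mu_n$ is a valuation, and $\deg(\mu_n)=m_n$ if $\ga_n<\infty$. Clearly $\mu_0$ has depth zero. If $m_{n+1}<\infty$, then (T1), (T3) and Lemma \ref{drop} give
$$\mu_n<\mu_{n+1},\qquad\mu_n(\phi_{n+1})<\ga_{n+1},$$
and $\ga_n<\infty$ by Lemma \ref{gap}\,(1). We now examine each $m_n\in D$.\medskip

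\noindent{\bf Case 1. $V_n$ has a maximum.}
By Proposition \ref{degrees}, $\mu_n=\max\cT_n$, and $\mu_n$ agrees with $\nu$ in degrees less than $m_{n+1}$. If $m_{n+1}=\infty$, then $\mu_n=\nu$ and the chain ends as in (a).

Otherwise $\phi_{n+1}\in\Phi_{\mu_n,\mu_{n+1}}$, so $\phi_{n+1}$ is a key polynomial for $\mu_n$ by Lemma \ref{gap}. Hence $\mu_{n+1}=[\mu_n;\phi_{n+1},\ga_{n+1}]$ is an ordinary augmentation, and $\deg\Phi_{\mu_n,\mu_{n+1}}=m_{n+1}>\deg(\mu_n)$.\medskip

\noindent{\bf Case 2. $V_n$ has no maximum.}
In particular $\infty\notin V_n$. We use Vaqui\'e's continuous family (cf.\ \cite[Prop.~3.3]{MLV}). For each $\al\in V_n$ with $\al\ge\ga_n$, choose a monic $\chi_\al$ of degree $m_n$ and value $\al$, with $\chi_{\ga_n}=\phi_n$. These polynomials are dominant. The valuations $\rho_\al=\nu_{\chi_\al}$ increase with $\al$, are cofinal in $\cT_n$, and agree with $\nu$ in degrees less than $m_n$. For $\al<\be$, (T2) gives $\rho_\al(\chi_\be)=\al<\be$, whence
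\begin{equation}\label{both}
\chi_\be\in\Phi_{\rho_\al,\rho_\be}\cap\Phi_{\rho_\al,\nu}.
\end{equation}
Thus $\chi_\be$ is a key polynomial for $\rho_\al$, and $\rho_\be=[\rho_\al;\chi_\be,\be]$. Also $\chi_\be\not\sim_{\rho_\al}\chi_\al$, because $\rho_\al(\chi_\be-\chi_\al)=\al$. Therefore $\cA=(\rho_\al)_{\al>\ga_n}$ is a continuous family of augmentations of $\rho_{\ga_n}=\mu_n$, of stable degree $m_n$. From (\ref{both}) with $\al=\ga_n$, and from $\mu_n(\phi_n)=\nu(\phi_n)$, we get
\begin{equation}\label{normal}
\deg\Phi_{\mu_n,\nu}=m_n=\deg(\mu_n),\qquad\phi_n\notin\Phi_{\mu_n,\nu}.
\end{equation}
By Proposition \ref{degrees}, each $f$ of degree less than $m_{n+1}$ is stable, with $\rho_\cA(f)=\nu(f)$. If $m_{n+1}=\infty$, the chain ends as in (b).

Otherwise, Lemma \ref{drop} gives $\rho_\al(\phi_{n+1})<\nu(\phi_{n+1})=\ga_{n+1}$ for all $\al$. By (\ref{both}) and Lemma \ref{gap}\,(2), the valuations $\nu$ and $\rho_\be$ exceed $\rho_\al$ at the same polynomials, for any $\be>\al$. Hence $\phi_{n+1}$ is unstable. So $\cA$ is essential, and $\mu_{n+1}=[\rho_\cA;\phi_{n+1},\ga_{n+1}]$ is a limit augmentation. Since $\mu_{n+1}$ agrees with $\nu$ in degrees up to $m_n$, we may replace $\nu$ by $\mu_{n+1}$ in (\ref{normal}), as Definition \ref{defMLV} requires.\medskip

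We have shown that $(\mu_n)$ is a complete MLV chain, and that (a) or (b) holds if $D$ is finite. If $D$ is infinite, then (c) holds, because $\mu_n(f)=\nu(f)$ as soon as $m_n>\deg f$.
\end{proof}

\subsection{Unicity}
Consider any chain as in (a), (b) or (c). We say that a node $\mu_n$ \emph{carries a family} if $\mu_n\to\mu_{n+1}$ is a limit augmentation, or if $n=r$ in case (b).

\begin{theorem}\label{unicity}
In any chain as in {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem \ref{main}, the polynomials $\phi_n$ form a dominant sequence for $\nu$, and $\mu_n=\nu_{\phi_n}$. The node $\mu_n$ carries a family if and only if $V_n$ has no maximum.
\end{theorem}

\begin{proof}
Let $d_n=\deg\phi_n$. In cases (a) and (b), put $d_{r+1}=\infty$ and $\mu_{r+1}=\nu$.

Each node $\mu_n$ is its own truncation at $\phi_n$, and Lemma \ref{key} applies with $\mu_n$ in place of $\nu$. Indeed, $d_0=1$, and for $n>0$ condition (H) holds with $\rho=\mu_{n-1}$ after an ordinary step, and with a large member $\rho$ of the family after a limit step. These $\rho$ have key polynomials, hence trivial support. Thus $\phi_n$ is dominant for $\mu_n$. Moreover, unless $n=r$ in case (a), $\mu_n$ has a key polynomial, so $\ga_n<\infty$ and $\deg(\mu_n)=d_n$.

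If $\mu_n$ carries no family, then
\begin{equation}\label{ord}
\mu_{n+1}(f)=\mu_n(f)\qquad\text{for }\deg f<d_{n+1}.
\end{equation}
Here $d_n<d_{n+1}$, because an ordinary step has $\deg\Phi_{\mu_n,\mu_{n+1}}=d_{n+1}$.

If $\mu_n$ carries a family $\rho_i=[\mu_n;\chi_i,\be_i]$ of stable degree $m$, then $m<d_{n+1}$ and
\begin{equation}\label{lim}
\mu_{n+1}(f)=\rho_i(f)\qquad\text{for }\deg f<d_{n+1}\text{ and $i$ large (depending on $f$)}.
\end{equation}
For $j>i$, the condition $\chi_j\not\sim_{\rho_i}\chi_i$ gives the last inequality in
$$\be_i=\rho_i(\chi_i)\le\rho_j(\chi_i)\le\mu_n(\chi_i-\chi_j)\le\be_i.$$
So $\mu_{n+1}(\chi_i)=\be_i>\mu_n(\chi_i)$, while $\mu_{n+1}=\mu_n$ in degrees less than $m$. Hence $m=\deg\Phi_{\mu_n,\mu_{n+1}}=d_n$, and again $d_n<d_{n+1}$. Recall also that $\phi_n\notin\Phi_{\mu_n,\mu_{n+1}}$.

In both cases, $\mu_{n+1}$ agrees with $\mu_n$ at $\phi_n$ and in degrees less than $d_n$. As the $d_n$ increase strictly, these values never change again, so they are the values of $\nu$. Consequently $\mu_n=\nu_{\phi_n}$, the polynomial $\phi_n$ is dominant for $\nu$, and we may replace $\mu_{n+1}$ by $\nu$ in (\ref{ord}) and (\ref{lim}). In the second case we also get $\nu(\chi_i)=\be_i$ and $\rho_i=\nu_{\chi_i}$.

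Thus, if $\deg f<d_{n+1}$, the value $\nu(f)$ is computed by a truncation at a polynomial of degree $d_n$. By Lemma \ref{drop}, no element of $D$ lies strictly between $d_n$ and $d_{n+1}$. Therefore $D=\{d_0,d_1,\dots\}$ and $d_n=m_n$.

Finally, let $f$ be monic of degree $m_n$. If $\mu_n$ carries no family, then $\nu(f)=\mu_n(f)\le\ga_n=\nu(\phi_n)$ by (T2), so $\nu(\phi_n)=\max V_n$. If it carries a family, then $\nu(f)=\rho_i(f)\le\be_i<\be_j=\nu(\chi_j)$ for large $i$ and $j>i$, so $V_n$ has no maximum.
\end{proof}

\begin{corollary}
Each valuation $\nu$ falls in exactly one case of Theorem \ref{main}. It falls in {\rm(c)} if $D$ is infinite. If $D=\{m_0,\dots,m_r\}$, all its chains have length $r$, and it falls in {\rm(a)} or {\rm(b)} according as $V_r$ has a maximum or not. \qed
\end{corollary}

In the language of \cite{MLV}, $\nu$ has \emph{finite depth} $r$ in case (a), \emph{quasi-finite depth} $r$ in case (b), and \emph{infinite depth} in case (c).

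Theorem \ref{unicity} also yields the finer unicity statement of \cite[Thm.~4.7]{MLV}. If $V_n$ has a maximum, then $\mu_n=\max\cT_n$ and $\ga_n=\max V_n$ do not depend on the chain. If it has none, the end of the proof shows that the $\be_i$ are cofinal in $V_n$. By Proposition \ref{degrees}\,(2), the families carried by the $n$-th nodes of two chains are then cofinal in each other. In this second case $\ga_n=\nu(\chi_i-\phi_n)$ for large $i$, so the value group of $\mu_n$ is generated by the $\nu(a)$ with $0\le\deg a<m_n$. Hence it does not depend on the chain either.\medskip

\noindent{\bf Example.} We revisit the example of \cite[Sec.~3]{MLV}. Let $K=\mathbb Q$, $\theta\in\mathbb Z_p$ and $\nu(f)=\operatorname{ord}_pf(\theta)$. For $m>1$, the reducible polynomials $(x-a)^m$ with $a\in\mathbb Z$ have arbitrarily large values. So a monic polynomial of degree $m>1$ is dominant exactly when it is the minimal polynomial of $\theta$. If $\theta$ is algebraic of degree $d$, then $D=\{1,d\}$ and the value $\infty$ is attained in degree $d$; this is case (a). If $\theta$ is transcendental, then $D=\{1\}$ and $V_0$ has no maximum; this is case (b).

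\end{document}
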